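# Spherical means and the pointwise formula for powers of the Laplacian on p.c.f. fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Qiu proved that on a fully symmetric p.c.f. fractal, $\Delta^n f$ is the uniform limit of the $n$-th powers of the renormalized graph Laplacians applied to $f$. They also proved a converse. We give a short proof of both statements from the maximum principle. The direct statement comes with an explicit error bound. The converse holds with no symmetry assumption.

## 1. The theorem

### Setting

Let $K$ be a connected p.c.f. self-similar set with maps $F_i$ and boundary $V_0$. Fix a regular harmonic structure with factors $r_i$ and energy $\mathcal E$, and a self-similar probability measure $\mu$ with weights $\mu_i>0$. For a word $w$, the symbols $F_w,r_w,\mu_w$ denote the usual compositions and products.

The sets $F_wK$ with $|w|=m$ are the *$m$-cells*; their diameters tend to $0$ uniformly. Put $V_m=\bigcup_{|w|=m}F_wV_0$ and $V_*=\bigcup_mV_m$. Two points of $V_m$ are adjacent if they lie in a common $m$-cell. The graph energies are
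$$\mathcal E_m(f)=\sum_{|w|=m}r_w^{-1}\mathcal E_0(f\circ F_w)=\sum_{\{x,y\}\subset V_m}c^m_{xy}\,(f(x)-f(y))^2 .$$

For $f\in\operatorname{dom}\mathcal E$ and $u\in C(K)$, the equation $\Delta f=u$ means that $\mathcal E(f,\varphi)=-\int u\varphi\,d\mu$ for every $\varphi\in\operatorname{dom}\mathcal E$ vanishing on $V_0$.

If $A\subset K\setminus V_0$ is a finite union of cells, $\Delta$ on $A$ is defined in the same way. One uses the energy of the cells of $A$, and test functions vanishing on the finite topological boundary $\partial A$. We write $f\in\operatorname{dom}(\Delta^n,K\setminus V_0)$ if $f\in\operatorname{dom}(\Delta^n,A)$ for every such $A$.

For $x\in V_m$, let $\psi^m_x\ge0$ be the function that is harmonic on each $m$-cell, equals $1$ at $x$, and vanishes on the rest of $V_m$. The *renormalized graph Laplacian* is
$$D_mf(x)=\Big(\int\psi_x^m\,d\mu\Big)^{-1}\sum_yc^m_{xy}\,(f(y)-f(x)),\qquad x\in V_m .$$

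Let $V_m^n$ be the set of vertices of $V_m$ at graph distance at least $n$ from $V_0$. Every point of $V_*\setminus V_0$ lies in $V_m^n$ for large $m$. We have defined $D_m$ on $V_0$ only for convenience. This has no effect on $D_m^nf$ on $V_m^n$, where it equals the quantity $\tilde\Delta_m^nf$ of [CQ]. Let $U_m^n(x)$ be the union of the $m$-cells that have a vertex within graph distance $n-1$ of $x$.

The symmetry hypothesis is the following.

> **(S)** There is a doubly transitive group $\Gamma$ of permutations of $V_0$, each of which extends to a homeomorphism of $K$ preserving $\mathcal E$ and $\mu$. Moreover, $r_i\mu_i=\rho$ does not depend on $i$.

This covers the $D3$ symmetric fractals of [CQ, §4] and the fully symmetric fractals of [CQ, §6]. The harmonic extension matrices may be degenerate.

Under (S), all conductances of $\mathcal E_0$ are equal, and we normalize them to be $1$. Put
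$$b=\#V_0,\qquad \kappa=b(b-1),\qquad \gamma=\|e\|_\infty,$$
where $e$ solves $\Delta e=-1$ with $e|_{V_0}=0$.

**Theorem 1.** *Let $n\ge1$.*

**(a)** *Assume* (S). *Let $f\in\operatorname{dom}\Delta^n$ and $u=\Delta^nf$. For every $m$ and every $x\in V_m^n$,*
$$|D_m^nf(x)-u(x)|\le(1+2\kappa\gamma)^{n-1}\max_{y\in U_m^n(x)}|u(y)-u(x)| .$$
*In particular,*
$$\lim_{m\to\infty}\ \max_{V_m^n}|D_m^nf-u|=0. \tag{1}$$

**(b)** *Do not assume* (S). *If $f\in C(K)$ and $u\in C(K\setminus V_0)$ satisfy* (1), *then $f\in\operatorname{dom}(\Delta^n,K\setminus V_0)$ and $\Delta^nf=u$ on $K\setminus V_0$.*

### Previous work

The case $n=1$ is due to Kigami [K1, K2]. Strichartz [S1] asked for a pointwise formula for $\Delta^n$. Cao and Qiu answered by proving (1) and its converse for fully symmetric fractals [CQ, Theorem 4.2 and §6]. I know of no other proof. Their work was published as [CQ′]. I have seen only the abstract of that version, so numbering and comparisons refer to [CQ].

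Their proof of (1) has four stages:

1. Develop local monomials, and use them to expand $D_mh$ for multiharmonic $h$.
2. Deduce that $D_m^n=\Delta^n$ on $(n+1)$-harmonic functions.
3. Construct higher order tent functions from local Green's functions, and show that they satisfy both Dirichlet and Neumann conditions.
4. Bound their $L^1$ norms by sorting the sets $U_m^n(x)$ into finitely many types.

Degenerate harmonic structures need a second version of stage 1. Their converse uses stage 1 again, together with a convergence theorem for discrete Green's operators, proved by energy and equicontinuity estimates.

### What is new

The proofs below use none of these steps. Part (a) follows by applying the maximum principle $n-1$ times to spherical means of $f$ and its Laplacians. Part (b) is an independent induction, which uses the discrete maximum principle and compactness in a finite-dimensional space. The explicit constant in (a) and the removal of (S) from (b) strengthen the theorem of [CQ].

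The ingredients have classical sources. Identity (6) below is an analogue of Darboux's equation for Euclidean spherical means [J]. Averaging over the cells at a vertex occurs in [CQ, Theorem 3.5], where it is applied to multiharmonic functions. The comparison function in §4 is a standard finite difference device [G], and the normalization there is the usual compactness argument for a priori estimates.

The appendix gives a condensed proof of the other theorem of [CQ], on weak tangents. It is not used for Theorem 1.

## 2. Standard facts

We use three facts from the basic theory; see [K2, Chapter 3] or [S2].

* **(F1)** If $f\in\operatorname{dom}\mathcal E$ and $\psi$ is harmonic on each $m$-cell, then $\mathcal E(f,\psi)=\mathcal E_m(f,\psi)$.
* **(F2)** If $f\in\operatorname{dom}\Delta$, then $\Delta(f\circ F_w)=r_w\mu_w\,(\Delta f)\circ F_w$.
* **(F3)** Harmonic functions attain their extrema on $V_0$. For $u\in C(K)$, the problem $-\Delta v=u$, $v|_{V_0}=0$ has a unique solution $v=Gu$, and $Gu\ge0$ if $u\ge0$.

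Test the definition of $\Delta f$ against $\psi_x^m$ and use (F1). This gives
$$D_mf(x)=\frac{\int\psi_x^m\,\Delta f\,d\mu}{\int\psi_x^m\,d\mu}\qquad(f\in\operatorname{dom}\Delta,\ x\in V_m\setminus V_0). \tag{2}$$
Since $v+G\Delta v$ is harmonic and $e=G1$, (F3) gives
$$\|v\|_\infty\le\max_{V_0}|v|+\gamma\|\Delta v\|_\infty\qquad(v\in\operatorname{dom}\Delta). \tag{3}$$

## 3. Proof of Theorem 1(a)

Fix $m$ and a point $q\in V_0$, and write $D=D_m$. For each $\sigma\in\Gamma$ fix an extension as in (S), also written $\sigma$. Composition with $\sigma$ commutes with $\Delta$, because it preserves $\mathcal E$, $\mu$ and $V_0$.

### Spherical means

Given $x\in V_m$, choose an $m$-cell $F_wK\ni x$ at random with probability $\mu_w/s_x$, where $s_x$ is the sum of the weights of these cells. Then choose $\sigma\in\Gamma$ uniformly subject to $F_w\sigma(q)=x$. For $g\in C(K)$, define the expectation
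$$Mg(x,z)=\mathbb E\,\big[g(F_w\sigma(z))\big],\qquad x\in V_m,\ z\in K .$$
On the unit interval, with mesh $h$ and $q=0$, this is $\frac12\big(g(x+hz)+g(x-hz)\big)$ at interior vertices.

Let $P$ be the Markov operator on $V_m$ that chooses a cell at $x$ in the same way and then moves to one of its other $b-1$ vertices, chosen uniformly. We need four identities:
$$D=\kappa\rho^{-m}(P-I), \tag{4}$$
$$Mg(x,q)=g(x),\qquad Mg(x,p)=Pg(x)\quad(p\in V_0\setminus\{q\}), \tag{5}$$
$$\Delta_zMg=\rho^mM\Delta g, \tag{6}$$
$$Dg(x)=\int_KM\Delta g(x,z)\,d\nu(z)\quad(x\notin V_0). \tag{7}$$
In (6) and (7) we assume $g\in\operatorname{dom}\Delta$, and $\nu=b\,\psi_q^0\,\mu$. This is a probability measure, since the $b$ functions $\psi_p^0$ sum to $1$ and have equal integrals by symmetry.

Identity (5) follows from double transitivity. Identity (6) follows from (F2) and $r_w\mu_w=\rho^m$.

For the other two, note that $\psi_x^m\circ F_w\sigma=\psi_q^0$ whenever $F_w\sigma(q)=x$. Integrating cell by cell gives
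$$\int\psi_x^m\,g\,d\mu=\frac{s_x}{b}\int Mg(x,z)\,d\nu(z),\qquad\text{and in particular}\quad\int\psi_x^m\,d\mu=\frac{s_x}b .$$
Together with (2), this proves (7). Finally, $r_w^{-1}=\rho^{-m}\mu_w$, so
$$Dg(x)=\frac b{s_x}\sum_{F_wK\ni x}\rho^{-m}\mu_w\sum_{y\in F_wV_0}(g(y)-g(x)),$$
which is (4).

### The induction

For $0\le k\le n$ put
$$f_k=\Delta^{n-k}f,\qquad\Phi_k=D^kMf_k .$$
Here $D$ and $P$ act on the variable $x$. They are finite matrices, so they commute with evaluation, integration and $\Delta$ in the variable $z$. By (4) they also commute with each other.

Let $0\le k<n$, so that $\Delta f_{k+1}=f_k$. Take $g=f_{k+1}$, and apply $D^k$ to (7) and $D^{k+1}$ to (5) and (6). We obtain
$$D^{k+1}f_{k+1}(x)=\int\Phi_k(x,z)\,d\nu(z)\qquad(x\in V_m^{k+1}), \tag{8}$$
$$\Phi_{k+1}(\cdot,q)=D^{k+1}f_{k+1},\qquad\Phi_{k+1}(\cdot,p)=PD^{k+1}f_{k+1}\quad(p\in V_0\setminus\{q\}), \tag{9}$$
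$$\Delta_z\Phi_{k+1}=\rho^mD\Phi_k=\kappa(P-I)\Phi_k . \tag{10}$$
The large factor $\rho^{-m}$ has cancelled in (10). So $\Phi_k$ controls both the boundary values and the Laplacian of $\Phi_{k+1}$, uniformly in $m$.

Fix $x_0\in V_m^n$, and let $B_j$ be the graph ball of radius $j$ about $x_0$. For $0\le k\le n-1$ set
$$\varepsilon_k=\max\{|\Phi_k(x,z)-u(x_0)|:\ x\in B_{n-1-k},\ z\in K\}.$$
Since $\Phi_0=Mu$, we have $\varepsilon_0\le\max_{U_m^n(x_0)}|u-u(x_0)|$. Since $B_{n-1-k}\subset V_m^{k+1}$, (8) gives
$$|D^{k+1}f_{k+1}-u(x_0)|\le\varepsilon_k\quad\text{on }B_{n-1-k}. \tag{11}$$

Now let $k\le n-2$ and $x\in B_{n-2-k}$, and put $v=\Phi_{k+1}(x,\cdot)-u(x_0)$. The vertex $x$ and its neighbours lie in $B_{n-1-k}$. Hence $|v|\le\varepsilon_k$ on $V_0$ by (9) and (11), and $|\Delta v|\le2\kappa\varepsilon_k$ by (10). By (3),
$$\varepsilon_{k+1}\le(1+2\kappa\gamma)\,\varepsilon_k .$$
Taking $k=n-1$ in (11), we conclude that
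$$|D^nf(x_0)-u(x_0)|\le\varepsilon_{n-1}\le(1+2\kappa\gamma)^{n-1}\varepsilon_0 .$$
This is the stated bound. It implies (1), because $u$ is uniformly continuous and the diameters of the sets $U_m^n(x)$ tend to $0$ uniformly. ∎

## 4. Proof of Theorem 1(b)

Hypothesis (S) is not used in this section. Let $A\subset K\setminus V_0$ be a finite union of cells. After subdividing, we may assume that they all have the same level $\ell$. Put $A^\circ=A\setminus\partial A$, and consider only $m\ge\ell$. At a vertex of $A^\circ$, the operator $D_m$ involves only values on $A$.

**Discrete maximum principle.** If $g:A\cap V_m\to\mathbb R$ vanishes on $\partial A$, then
$$\max_{A\cap V_m}|g|\le\gamma\max_{A^\circ\cap V_m}|D_mg| . \tag{12}$$
Indeed, $D_me=-1$ off $V_0$ by (2). If $\delta>\max_{A^\circ\cap V_m}|D_mg|$, then $D_m(\pm g-\delta e)>0$ on $A^\circ\cap V_m$. So $\pm g-\delta e$ attains its maximum over $A\cap V_m$ on $\partial A$, where it is at most $0$. Thus $|g|\le\delta\gamma$, which proves (12).

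**Harmonic functions on $A$.** Let $\mathcal H$ be the finite-dimensional space of functions on $A$ that are harmonic on each $\ell$-cell and satisfy $D_\ell h=0$ on $A^\circ\cap V_\ell$. By (12), this square linear system for the interior values is nonsingular, so the values on $\partial A$ can be prescribed freely. By (F1), each $h\in\mathcal H$ satisfies $\Delta h=0$ on $A$. Testing against $\psi_x^m$ then gives $D_mh=0$ on $A^\circ\cap V_m$.

Write $g_m\to g$ if $\max_{A\cap V_m}|g_m-g|\to0$. Since $A\cap V_m\subset V_m^n$ for large $m$, Theorem 1(b) is the case $f_m=f|_{V_m}$ of the following statement.

**Proposition 2.** *Let $n\ge0$ and $f,u\in C(A)$. Let $f_m:V_m\to\mathbb R$ be given for infinitely many $m$. If $f_m\to f$ and $D_m^nf_m\to u$, then $f\in\operatorname{dom}(\Delta^n,A)$ and $\Delta^nf=u$.*

*Proof.* We use induction on $n$. For $n=0$, the claim holds because $A\cap V_*$ is dense in $A$.

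Let $n\ge1$. Extend $u$ continuously to $K$ and put $v=-Gu$. Then $\Delta v=u$, and $D_mv\to u$ by (2). Choose $h_m\in\mathcal H$ equal to $D_m^{n-1}f_m-v$ on $\partial A$. By (12),
$$D_m^{n-1}f_m-v-h_m\to0 .$$
Put $t_m=(1+\|h_m\|_\infty)^{-1}$. Since $\mathcal H$ is finite-dimensional, along a subsequence we have
$$t_m\to t,\qquad t_mh_m\to h\in\mathcal H,\qquad t+\|h\|_\infty=1 .$$
Then $t_mf_m\to tf$ and $D_m^{n-1}(t_mf_m)\to tv+h$. By the induction hypothesis, $tf\in\operatorname{dom}(\Delta^{n-1},A)$ and
$$\Delta^{n-1}(tf)=tv+h .$$
If $t=0$, this forces $h=0$, contradicting $t+\|h\|_\infty=1$. Hence $t>0$ and $\Delta^{n-1}f=v+h/t$. The right side lies in $\operatorname{dom}(\Delta,A)$ and has Laplacian $u$. ∎

This completes the proof of Theorem 1.

**Remark.** The condition $r_i\mu_i=\rho$ cannot be dropped from (a). Divide $[0,1]$ in the ratios $\frac14,\frac12,\frac14$, and take both $r_i$ and $\mu_i$ equal to these ratios. The structure is symmetric and $\Delta f=f''$.

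For $f(x)=x^3$ we have $D_mf(x)=6x+2(h_+-h_-)$, where $h_\pm$ are the lengths of the cells to the right and left of $x$. For $m\ge2$ and $t=4^{-m}$, the first vertices are $0,t,3t,4t,6t$. Hence $3t\in V_m^2$ and $D_m^2f(3t)=4/t\to\infty$, although $\Delta^2f=0$.

## Appendix. Weak tangents

We reprove [CQ, Theorem 3.8]. The idea is the Vandermonde argument of [CQ], written as polynomial interpolation. Only the presentation is new.

**Setting.** As in [CQ, §3], assume (S) with $V_0=\{q_0,q_1,q_2\}$ and $F_0q_0=q_0$. The group $D_3$ permutes the cells of each level, and the reflection fixing $q_0$ commutes with $F_0$. "Even" and "odd" refer to this reflection.

Let $Q_{01},Q_{02},Q_{03}$ be the harmonic functions with boundary values $(1,1,1)$, $(0,-\frac12,-\frac12)$ and $(0,\frac12,-\frac12)$. They satisfy $Q_{0k}\circ F_0=\theta_kQ_{0k}$, where $(\theta_1,\theta_2,\theta_3)=(1,r,\lambda)$ and $r=r_0$. We assume nondegeneracy, that is, $\lambda\ne0$.

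**Monomials.** For $j\ge1$ there is a unique $Q_{jk}$ with the parity of $Q_{0k}$ such that
$$\Delta Q_{jk}=Q_{j-1,k},\qquad Q_{jk}\circ F_0=\theta_k\rho^jQ_{jk}. \tag{13}$$
To see this, put $Q=-GQ_{j-1,k}$. By (F2), $Q\circ F_0-\theta_k\rho^jQ$ is harmonic, and it has the same parity. Since $\rho<r<1$ and $\lambda\neq0$, the number $\theta_k\rho^j$ is not an eigenvalue of $h\mapsto h\circ F_0$ on harmonic functions of that parity. So exactly one correction of $Q$ by such a function satisfies (13).

By (13) and parity, the value and the normal and transverse derivatives of $Q_{jk}$ at $q_0$ vanish for $j\ge1$. These are therefore the monomials of [NSTY, CQ]. Those with $j\le n$ form a basis of $\ker\Delta^{n+1}$.

**Local multiharmonic functions.** Fix $x\in V_*\setminus V_0$, first appearing at level $m_0$. Let $U$ be the union of the $m_0$-cells $F_{w_1}K,\dots,F_{w_s}K$ containing $x$. As is implicit in [CQ], these cells are taken to meet only at $x$. Choose symmetries $\sigma_a$ so that $\phi_a=F_{w_a}\sigma_a$ maps $q_0$ to $x$.

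The space $\mathcal H_n(U)$ consists of the functions $h$ with
$$h\circ\phi_a=\sum_{j=0}^n\sum_{k=1}^3t^a_{jk}Q_{jk}$$
such that each $\Delta^jh$ is continuous at $x$ and its normal derivatives there sum to zero. These conditions say that $t^a_{j1}$ is independent of $a$ and that $\sum_a\mu_{w_a}t^a_{j2}=0$.

The values of a function $g$ at the neighbours of $x$ in $V_{m_0+i}$ form the vector
$$S_ig=\big(g(\phi_aF_0^iq_1),\,g(\phi_aF_0^iq_2)\big)_{a=1}^s\in\mathbb R^{2s}=Y_1\oplus Y_2\oplus Y_3 .$$
Here $Y_1$ consists of the constant vectors, $Y_2$ of the vectors $(y_a,y_a)_a$ with $\sum_a\mu_{w_a}y_a=0$, and $Y_3$ of the vectors $(y_a,-y_a)_a$.

A function $h\in\mathcal H_n(U)$ is a *weak tangent of order $n+1$* to $f$ at $x$ if $S_i(f-h)=o((r\rho^n)^i)$ and the $Y_3$-component of this vector is $o(|\lambda\rho^n|^i)$.

**Theorem 3** (Cao–Qiu). *Assume $Q_{jk}(q_1)\neq0$ for all $j\le n$ and $k=1,2,3$.*

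**(a)** *For each $m\ge0$, the vectors $S_mh,\dots,S_{m+n}h$ determine $h\in\mathcal H_n(U)$ and can be prescribed freely.*

**(b)** *Let $h$ be a weak tangent of order $n+1$ to $f$ at $x$. Define $h_m\in\mathcal H_n(U)$ by $S_ih_m=S_if$ for $m\le i\le m+n$. Then $h_m\to h$ uniformly on $U$.*

*Proof.* By (13),
$$S_ih=\sum_{k=1}^3\theta_k^i\,p_k(\rho^i),\qquad p_k(T)=\sum_{j=0}^nQ_{jk}(q_1)\,(t^a_{jk},\pm t^a_{jk})_a\,T^j ,$$
with the minus sign for $k=3$ only. By the assumption, $h\mapsto(p_1,p_2,p_3)$ is a linear isomorphism onto the triples in which $p_k$ is a $Y_k$-valued polynomial of degree at most $n$. Thus (a) is Lagrange interpolation at the points $\rho^m,\dots,\rho^{m+n}$.

For (b), let $p_k^{(m)}$ be the polynomials of $h_m-h$. For each $k$, the $Y_k$-component of $S_i(f-h)$ is $o(|\theta_k\rho^n|^i)$. Hence $p_k^{(m)}(\rho^mT)=o(\rho^{nm})$ at the fixed nodes $T=1,\rho,\dots,\rho^n$. By interpolation, the coefficients of $T\mapsto p_k^{(m)}(\rho^mT)$ are also $o(\rho^{nm})$. So the coefficient of $T^j$ in $p_k^{(m)}$ is $o(\rho^{(n-j)m})=o(1)$, and $h_m-h\to0$ in the finite-dimensional space $\mathcal H_n(U)$. ∎
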